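\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{A short proof of the Athanasiadis--Tzanaki theorem on bounded
regions of Catalan hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\jJ}{{\mathcal J}}
\newcommand{\sm}{\setminus}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.}\ }{\qed\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be an irreducible crystallographic root system with Coxeter
number $h$. Athanasiadis and Tzanaki counted the bounded dominant
regions of the $m$th extended Catalan arrangement of $\Phi$ by their
ceilings of level $m$. They showed that the same numbers count chains of
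ideals in the root poset, orbits of the Weyl group on the coroot lattice
modulo $mh-1$ and lattice points in a dilated alcove. We give a short,
case-free proof of this theorem. Chains are matched with regions by
linear programming duality, without reference to alcoves. A single Euler
characteristic computation then shows that each bounded dominant region
has exactly one maximal alcove and that this alcove has the same
ceilings as the region. We also shorten the deduction that these numbers
form the $h$-vector of the positive generalized cluster complex.
\end{abstract}

\section{Introduction and results}
\label{intro}

Fix an irreducible crystallographic root system $\Phi$ of rank $\ell$ in
a Euclidean space $V$, with positive roots $\Phi^+$, simple roots
$\Pi=\{\sigma_1,\dots,\sigma_\ell\}$ and highest root $\tilde\alpha$.
Write $W$, $\check Q$ and $h$ for its Weyl group, coroot lattice and
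Coxeter number. Throughout, $m$ is a positive integer and $p=mh-1$. The
hyperplanes $H_{\alpha,k}=\{x\in V:(\alpha,x)=k\}$ with $\alpha\in\Phi$
and $0\le k\le m$ form the \emph{extended Catalan arrangement}
$\aA^m_\Phi$. A set is \emph{dominant} if $(\alpha,x)>0$ on it for all
$\alpha\in\Phi^+$. The \emph{fundamental alcove} $A_\circ$ consists of
the dominant points with $(\tilde\alpha,x)<1$.

A \emph{wall} of a region $R$ is a hyperplane spanned by a facet of
$\overline R$. For dominant $R$, $\alpha\in\Phi^+$ and $r\ge1$, a wall
$H_{\alpha,r}$ is a \emph{floor} of level $r$ if it separates $R$ from
$A_\circ$, and a \emph{ceiling} of level $r$ otherwise. Let
$h^+_i(\Phi,m)$ count the bounded dominant regions of $\aA^m_\Phi$ with
exactly $\ell-i$ ceilings of level $m$.

Order $\Phi^+$ by setting $\alpha\le\beta$ when $\beta-\alpha$ is a
nonnegative combination of simple roots. Consider a chain
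$\emptyset=\jJ_0\subseteq\jJ_1\subseteq\cdots\subseteq\jJ_m$ of order
ideals of this poset, and put $\iI_i=\Phi^+\sm\jJ_i$ for $i\le m$ and
$\iI_i=\iI_m$ for $i>m$. The chain is \emph{geometric}, of length $m$,
if
\begin{align}
(\jJ_i+\jJ_j)\cap\Phi^+&\subseteq\jJ_{i+j}
&&\text{whenever } i+j\le m, \label{geoJ}\\
(\iI_i+\iI_j)\cap\Phi^+&\subseteq\iI_{i+j}
&&\text{for all } i,j\ge0, \label{geoI}
\end{align}
and it is \emph{positive} if $\Pi\subseteq\jJ_m$. Its
\emph{indecomposable elements of rank $m$} are the maximal elements of
$\jJ_m\sm\jJ_{m-1}$ which lie in none of the sets $\jJ_i+\jJ_{m-i}$,
$1\le i<m$.

Finally, $W$ acts on $\check Q/p\check Q$. The \emph{rank} of an orbit
is the least number of reflections that generate the stabilizer of one
of its points. By a theorem of Haiman \cite[Section 7.4]{Ha}, the total
number of orbits is
\begin{equation}
N^+(\Phi,m)=\prod_{i=1}^\ell\frac{e_i+mh-1}{e_i+1},
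\label{haiman}
\end{equation}
where $e_1,\dots,e_\ell$ are the exponents of $\Phi$. The purpose of
this paper is to give a simpler proof of the following theorem.

\begin{theorem} {\rm (\cite[Theorem 1.3]{AT})}
For $0\le i\le\ell$, each of the following sets has the same number of
elements:
\begin{enumerate}
\itemsep=0pt
\item[{\rm (i)}] the bounded dominant regions of $\aA^m_\Phi$ with $i$
ceilings of level $m$, which are counted by $h^+_{\ell-i}(\Phi,m)$,
\item[{\rm (ii)}] the positive geometric chains of ideals of length $m$
with $i$ indecomposable elements of rank $m$,
\item[{\rm (iii)}] the $W$-orbits of rank $i$ in $\check Q/p\check Q$ and
\item[{\rm (iv)}] the points of $\check Q\cap p\overline{A_\circ}$ lying
on exactly $i$ walls of $p\overline{A_\circ}$.
\end{enumerate}
Consequently there are $N^+(\Phi,m)$ positive geometric chains of ideals
of length $m$.
\label{main}
\end{theorem}

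The proof in \cite{AT} adapts work of Athanasiadis \cite{Ath} on all
dominant regions and extends results of Sommers \cite{So} for $m=1$.
Given a chain, it assigns an integer to each positive root by minimizing
over all decompositions of that root. A series of lemmas on sums of roots
shows that these integers satisfy Shi's inequalities, so that they define
an alcove by Shi's theorem \cite{Sh}. Further lemmas compare the walls of
this alcove with those of the region, through indecomposable elements of
every rank. Thiel's later treatments \cite{Th2,Th3} build on the results
of \cite{Ath,AT}. For the alcove of a region \emph{nearest} to the
origin, existence proofs valid for Shi arrangements of arbitrary Coxeter
groups are given in \cite{DFHM,PY}.

The proof below needs neither those integers, nor Shi's theorem, nor
indecomposable elements of lower rank. It has two independent parts. In
Section \ref{chains} we show that the inequalities prescribed by a
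geometric chain are consistent, because any certificate of inconsistency
could be shortened. In Section \ref{alcoves} we compute the Euler
characteristic of a bounded region, or of one of its ceilings, by pushing
each point slightly towards the origin. This groups the cells by alcoves,
and the contribution of an alcove vanishes unless it is maximal. The
existence, the uniqueness and the ceilings of the maximal alcove follow
at once. The equality of (i)--(iv) uses only the textbook facts listed in
Section \ref{pre}. As in \cite{AT}, formula (\ref{haiman}) is quoted to
obtain the last sentence of the theorem.

The Euler characteristic argument appears to be new in this context,
although grouping cells by their nearest chamber is familiar from
shellings of Coxeter complexes \cite{Bj}. The passage from maximal
alcoves to lattice points is that of \cite{AT}, which goes back to
\cite{CP,So}, and the passage from lattice points to orbits is Haiman's;
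we include both proofs. Linear programming duality was applied to
deformed Coxeter arrangements by Postnikov and Stanley \cite{PS}. The
device of shortening a minimal relation among roots is used in the same
way as here by Oh \cite[proof of Theorem 3.8]{Oh}, for a different
system of inequalities.

Section \ref{chains} also gives quick access to the other main result of
\cite{AT}, which concerns the positive part $\Delta^m_+(\Phi)$ of the
generalized cluster complex of Fomin and Reading \cite{FR}.

\begin{theorem}
We have $h^+_i(\Phi,m)=h_i(\Delta^m_+(\Phi))$ for $0\le i\le\ell$.
\label{cluster}
\end{theorem}

This was conjectured in \cite{AT} and proved there for $m=1$ and for
types $A$, $B$ and $C$. The general case is due to Thiel
\cite[Corollary 5]{Th1}. In Section \ref{hvec} we deduce it from the
corresponding statement for the whole complex, as was done in \cite{AT}.
That statement is verified case by case in \cite{FR}, so our proof of
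Theorem \ref{cluster}, unlike that of Theorem \ref{main}, depends on the
classification.

\section{Preliminaries}
\label{pre}

\noindent
{\bf Root systems.}
We refer to \cite{Bou,Hu}. If $\alpha\ne\beta$ are roots with
$(\alpha,\beta)>0$, then $\alpha-\beta$ is a root. The coefficients of
$\tilde\alpha$ in the basis $\Pi$ add up to $h-1$. We denote by
$\varpi_1,\dots,\varpi_\ell$ the basis of $V$ dual to $\Pi$.

\medskip
\noindent
{\bf Affine roots and alcoves.}
An \emph{affine root} is a function $a(x)=k+(\alpha,x)$ with
$\alpha\in\Phi$ and $k\in\ZZ$. We call $a(0)=k$ its \emph{level}. The
zero set of an affine root determines it up to sign, and belongs to
$\aA^m_\Phi$ if and only if $|a(0)|\le m$. The zero sets of all affine
roots cut $V$ into open simplices, the \emph{alcoves}. For an alcove $A$,
let $\Pi(A)$ be the set of the $\ell+1$ affine roots which are positive
on $A$ and vanish on a facet of $A$. For a proper subset $T$ of $\Pi(A)$,
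let $A[T]$ be the set where the members of $T$ vanish and the other
members of $\Pi(A)$ are positive. This is an open simplex of dimension
$\ell-|T|$.
\begin{enumerate}
\itemsep=0pt
\item[(A1)] The affine Weyl group $W_a=W\ltimes\check Q$ permutes the
affine roots and acts simply transitively on the alcoves. Every
$W_a$-orbit in $V$ meets $\overline{A_\circ}$ exactly once, and the
stabilizer of a point of $\overline{A_\circ}$ is generated by the
reflections in the walls of $A_\circ$ through that point
\cite[Chapter 4]{Hu}.
\item[(A2)] An affine root which is positive on $A$ is a nonnegative
integer combination of $\Pi(A)$.
\end{enumerate}
By (A1) it suffices to check (A2) for $A=A_\circ$, where it follows from
the identity
$k+(\alpha,x)=k\,(1-(\tilde\alpha,x))+(k\tilde\alpha+\alpha,x)$.

\medskip
\noindent
{\bf Convex polyhedra.}
\begin{enumerate}
\itemsep=0pt
\item[(C1)] If finitely many affine functions with rational coefficients
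are nowhere simultaneously positive, then some nonempty sum of them,
with repetitions allowed, is a nonpositive constant. This is the affine
form of Gordan's theorem \cite[Section 7.8]{Sch}.
\item[(C2)] If the relative interior of a $d$-dimensional convex polytope
is the disjoint union of finitely many open simplices $C$, then
$\sum_C(-1)^{\dim C}=(-1)^d$. This is the additivity of the Euler
characteristic with compact supports.
\end{enumerate}

\section{Chains of ideals and dominant regions}
\label{chains}

In this section $\Phi$ may be reducible. The \emph{chain of} a dominant
region $R$ of $\aA^m_\Phi$ consists of the ideals
\[ \jJ_r=\{\alpha\in\Phi^+:\ (\alpha,x)<r\text{ on }R\},
\qquad 0\le r\le m. \]

\begin{proposition}
Sending a region to its chain is a bijection from the dominant regions of
$\aA^m_\Phi$ to the geometric chains of length $m$. A region is bounded
if and only if its chain is positive.
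\label{realize}
\end{proposition}

\begin{proof}
The chain of $R$ determines $R$, and it satisfies (\ref{geoJ}) and
(\ref{geoI}), as one sees by adding inequalities. Conversely, given a
geometric chain, we must solve the system
\[ r-(\alpha,x)>0\quad(\alpha\in\jJ_r),\qquad
(\beta,x)-s>0\quad(\beta\in\iI_s),\qquad 0\le r,s\le m. \]
Suppose there is no solution. By (C1) there is a nonempty list of roots
$\alpha_i\in\jJ_{r_i}$ and $\beta_j\in\iI_{s_j}$, with all indices
$r_i,s_j$ between $0$ and $m$, such that
\begin{equation}
\sum\alpha_i=\sum\beta_j \qquad\text{and}\qquad \sum r_i\le\sum s_j.
\label{cert}
\end{equation}
Take a shortest such list. The vector $\sum\alpha_i=\sum\beta_j$ is
nonzero, so its squared length $\sum_{i,j}(\alpha_i,\beta_j)$ is
positive. Hence the list contains $\alpha\in\jJ_r$ on the left and
$\beta\in\iI_s$ on the right with $(\alpha,\beta)>0$. There are three
cases.
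\begin{enumerate}
\itemsep=0pt
\item[(a)] $\alpha=\beta$. Then $r>s$. Delete $\alpha$ and $\beta$. The
inequality in (\ref{cert}) becomes strict, so the list is still nonempty.
\item[(b)] $\gamma=\alpha-\beta\in\Phi^+$. Then $\beta\in\jJ_r$, so
$r>s$. Moreover $\gamma\in\jJ_{r-s}$, since otherwise (\ref{geoI}) would
give $\alpha\in\iI_r$. Replace $\alpha$ and $\beta$ by $\gamma$, placed
on the left with index $r-s$.
\item[(c)] $\gamma=\beta-\alpha\in\Phi^+$. Let $t=\max(s-r,0)$. Then
$\gamma\in\iI_t$, since otherwise $t>0$ and (\ref{geoJ}) would give
$\beta\in\jJ_s$. Replace $\alpha$ and $\beta$ by $\gamma$, placed on the
right with index $t$.
\end{enumerate}
In each case we get a shorter list satisfying (\ref{cert}), a
contradiction.

If $\Pi\subseteq\jJ_m$, then $0<(\sigma_j,x)<m$ on $R$ for all $j$, so
$R$ is bounded. If $\sigma_j\notin\jJ_m$, then all positive roots
involving $\sigma_j$ lie in $\iI_m$, so $R+t\varpi_j\subseteq R$ for all
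$t\ge0$.
\end{proof}

Walls can now be read off from chains, because a hyperplane is a wall of
$R$ exactly when it is the only hyperplane of $\aA^m_\Phi$ separating $R$
from some other region.

\begin{proposition}
The hyperplane $H_{\alpha,m}$ is a ceiling of a dominant region $R$ if
and only if $\alpha$ is an indecomposable element of rank $m$ of the
chain of $R$.
\label{flip}
\end{proposition}

\begin{proof}
Replacing $\jJ_m$ by a set $\jJ\subseteq\Phi^+$ gives a geometric chain
if and only if $\jJ$ is an ideal such that
\begin{equation}
\jJ_{m-1}\subseteq\jJ,\qquad
(\jJ_i+\jJ_{m-i})\cap\Phi^+\subseteq\jJ,\qquad
(\iI_i+\iI_{m-i})\cap\jJ=\emptyset\qquad(1\le i<m).
\label{last}
\end{equation}
Indeed, the remaining instances of (\ref{geoI}) with $i+j\ge m$ follow
from these, since the $\iI_i$ are decreasing order filters.

By Proposition \ref{realize}, $H_{\alpha,m}$ is a ceiling of $R$ if and
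only if $\alpha\in\jJ_m$ and $\jJ=\jJ_m\sm\{\alpha\}$ is such an ideal.
This says that $\alpha$ is maximal in $\jJ_m$ and lies neither in
$\jJ_{m-1}$ nor in any $\jJ_i+\jJ_{m-i}$. As $\jJ_{m-1}$ is an ideal,
this is the definition of an indecomposable element of rank $m$.
\end{proof}

\section{Maximal alcoves and coroot lattice points}
\label{alcoves}

For an alcove $A$ let
\[ L(A)=\{b\in\Pi(A):\ b(0)>m\}. \]
We call $A$ \emph{maximal} if it is dominant and $L(A)=\emptyset$. The
next proposition is the main step.

\begin{proposition}
Every bounded dominant region $R$ of $\aA^m_\Phi$ contains exactly one
maximal alcove $A_R$, and there are no other maximal alcoves. For
$1\le r\le m$, the ceilings of $R$ of level $r$ are the zero sets of the
members of $\Pi(A_R)$ of level $r$.
\label{euler}
\end{proposition}

\begin{proof}
Let $S$ be either empty or equal to $\{a\}$, where $a$ is an affine root
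which is positive on $R$ and has $1\le a(0)\le m$. Let $F$ be the set of
points $x\in\overline R$ such that the hyperplanes of $\aA^m_\Phi$
through $x$ are exactly the zero sets of the members of $S$. Thus $F=R$
if $S=\emptyset$. If $S=\{a\}$, then $F$ is an open facet of $R$ when the
zero set of $a$ is a ceiling of $R$, and is empty otherwise. We claim
that
\begin{equation}
F=\bigsqcup_{\substack{A\subseteq R\\ S\subseteq\Pi(A)}}\ \
\bigsqcup_{E\subseteq L(A)}A[S\cup E],
\label{partition}
\end{equation}
where $A$ runs over alcoves. The members of $S\cup E$ are positive at the
origin and $0\notin A$, so $S\cup E$ is a proper subset of $\Pi(A)$.

First let $x\in A[S\cup E]$. A hyperplane of $\aA^m_\Phi$ through $x$ is
the zero set of an affine root $c$, positive on $A$, with $c(0)\le m$.
By (A2) and $c(x)=0$, this root is a nonnegative integer combination of
$S\cup E$. All members of $S\cup E$ have positive level and those of $E$
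have level greater than $m$, so $c\in S$. Hence $x\in F$. Moreover
$(1-\epsilon)x\in A$ for small $\epsilon>0$. Thus $x$ determines $A$, and
then $E$, so the union is disjoint.

Conversely, let $x\in F$. No affine root of level zero vanishes at $x$,
so the points $(1-\epsilon)x$, for small $\epsilon>0$, lie in a single
alcove $A$. The members of $S$ are positive at these points, so
$A\subseteq R$. Write $x\in A[T]$. Each $b\in T$ has positive level,
because $\epsilon\,b(0)=b((1-\epsilon)x)>0$. If its level is at most $m$,
then $b\in S$ by the definition of $F$. Hence $T\subseteq S\cup L(A)$.
Finally, if $S=\{a\}$, then by (A2) $a$ is a nonnegative integer
combination of $T$. No member of $L(A)$ occurs in it, since $a(0)\le m$,
and so $a\in T$. This proves (\ref{partition}).

Apply (C2) to (\ref{partition}) and divide by $(-1)^{\ell-|S|}$ to get
\[ \sum_{\substack{A\subseteq R\\ S\subseteq\Pi(A)}}\
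\sum_{E\subseteq L(A)}(-1)^{|E|}=
\begin{cases}1,&\text{if }F\ne\emptyset,\\
0,&\text{if }F=\emptyset.\end{cases} \]
The inner sum is $1$ if $L(A)=\emptyset$ and $0$ otherwise. The left side
therefore counts the maximal alcoves $A\subseteq R$ with
$S\subseteq\Pi(A)$. For $S=\emptyset$ we find that there is exactly one
maximal alcove $A_R$ in $R$. For $S=\{a\}$ we find that $a$ defines a
ceiling of $R$ if and only if $a\in\Pi(A_R)$. Every member of $\Pi(A_R)$
of level between $1$ and $m$ is positive on $R$, so this proves the
statement about ceilings.

It remains to see that any maximal alcove $A$ lies in a bounded region.
Fix $j$. Since $A$ is bounded, some member $k-(\alpha,x)$ of $\Pi(A)$
decreases in the direction $\varpi_j$. Then $\alpha\in\Phi^+$ and
$\sigma_j\le\alpha$, so $0<(\sigma_j,x)\le(\alpha,x)<k\le m$ on $A$.
Hence $0<(\sigma_j,x)<m$ on the whole region containing $A$, for every
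$j$.
\end{proof}

For example, let $\Phi=A_2$ and $m=2$. The region
$1<(\sigma_1,x),(\sigma_2,x)<2$ consists of two open triangles and an
open segment on $H_{\tilde\alpha,3}$. The segment is pushed into the
triangle nearer the origin and cancels it. The other triangle is the
maximal alcove.

\medskip
The simplex $p\overline{A_\circ}$ is defined by the inequalities
$c_j(x)\ge0$ for $0\le j\le\ell$, where $c_0(x)=p-(\tilde\alpha,x)$ and
$c_j(x)=(\sigma_j,x)$ for $j\ge1$.

\begin{proposition}
There is a bijection $\rho$ from the maximal alcoves to
$\check Q\cap p\overline{A_\circ}$ such that the members of $\Pi(A)$ have
levels $m-c_j(\rho(A))$, $0\le j\le\ell$.
\label{lattice}
\end{proposition}

\begin{proof}
Let $z=m(\varpi_1+\cdots+\varpi_\ell)$. All roots take integer values on
$z$, so $B=z-A_\circ$ is an alcove. Since $(\sigma_j,z)=m$ and
$(\tilde\alpha,z)=m(h-1)$, we have
\[ \Pi(B)=\{m-c_0,\ m-c_1,\ \dots,\ m-c_\ell\}. \]
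Each alcove equals $wB$ for a unique $w\in W_a$; set
$\rho(wB)=w^{-1}(0)$. This map is onto $\check Q$. Its fibers are the
$W$-orbits of alcoves, each of which has exactly one dominant member.
Thus $\rho$ is a bijection from the dominant alcoves to $\check Q$. The
members of $\Pi(wB)$ are the functions $(m-c_j)\circ w^{-1}$, whose
levels are $m-c_j(\rho(wB))$. These are all at most $m$ if and only if
$\rho(wB)\in p\overline{A_\circ}$.
\end{proof}

\begin{lemma} {\rm (cf.\ \cite[Lemma 7.4.1]{Ha})}
The set $\check Q\cap p\overline{A_\circ}$ is a system of representatives
for the $W$-orbits in $\check Q/p\check Q$. The orbit of a point lying on
exactly $i$ walls of $p\overline{A_\circ}$ has rank $i$.
\label{orbits}
\end{lemma}

\begin{proof}
After dilation by $p$, (A1) applies to the group $G=W\ltimes p\check Q$
and the simplex $p\overline{A_\circ}$. This gives the first statement.
The stabilizer in $W$ of the class of $y$ consists of the linear parts of
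the elements of $G$ that fix $y$. If $y$ lies on exactly $i$ walls, this
group is therefore generated by $i$ reflections with linearly independent
roots. Its fixed space has codimension $i$, so it cannot be generated by
fewer reflections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{realize} and \ref{flip} give a bijection between (i)
and (ii). By Propositions \ref{euler} and \ref{lattice}, the map
$R\mapsto\rho(A_R)$ is a bijection from the bounded dominant regions to
$\check Q\cap p\overline{A_\circ}$, and the number of ceilings of $R$ of
level $m$ is the number of $j$ with $c_j(\rho(A_R))=0$. This matches (i)
with (iv). Lemma \ref{orbits} matches (iv) with (iii). Together these
bijections identify the positive geometric chains with the $W$-orbits,
which are counted by (\ref{haiman}).
\end{proof}

\section{The numbers $h_i(\Phi,m)$ and $h^+_i(\Phi,m)$}
\label{hvec}

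Here $\Phi$ may again be reducible. Let $h_i(\Phi,m)$ count the dominant
regions with $\ell-i$ floors of level $m$. For $K\subseteq\Pi$ let
$\Phi_K$ be the parabolic subsystem spanned by $K$.

\begin{proposition} {\rm (cf.\ \cite[Lemma 5.3]{AT})} We have
\begin{equation}
\sum_i h_i(\Phi,m)\,t^{\ell-i}=
\sum_{K\subseteq\Pi}\ \sum_i h^+_i(\Phi_K,m)\,t^{|K|-i},
\label{support}
\end{equation}
where the term for $K=\emptyset$ is $1$.
\label{supp}
\end{proposition}

\begin{proof}
Group the dominant regions according to $\jJ_1,\dots,\jJ_{m-1}$. Within
one group, (\ref{last}) shows that $\jJ_m$ ranges over all ideals between
a smallest one $X$ and a largest one $Y$. Thus $\jJ_m\sm X$ ranges over
all ideals of the poset $P=Y\sm X$. As in Proposition \ref{flip}, the
ceilings of level $m$ correspond to the maximal elements of this ideal,
and the floors of level $m$ to the minimal elements of its complement in
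$P$. Every antichain of $P$ arises exactly once in each of these two
ways. Hence the left side of (\ref{support}) also enumerates the dominant
regions by ceilings of level $m$ (a special case of
\cite[Corollary 1.2]{Th2}). Equivalently, it enumerates the geometric
chains by indecomposable elements of rank $m$.

Now sort the chains by $K=\Pi\cap\jJ_m$. The ideal $\jJ_m$ lies in
$\Phi_K^+$, and a root which is a sum of two positive roots lies in
$\Phi_K$ if and only if both summands do. So the geometric chains with a
given $K$ are precisely the positive geometric chains for $\Phi_K$, and
they have the same indecomposable elements in $\Phi$ and in $\Phi_K$.
Apply Propositions \ref{realize} and \ref{flip} to $\Phi_K$.
\end{proof}

The generalized cluster complex $\Delta^m(\Phi)$ is the clique complex of
a compatibility relation on the negative simple roots together with $m$
copies of each positive root. Its positive part $\Delta^m_+(\Phi)$ is
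induced on the copies of positive roots. For either complex $\Delta$, the
$h$-vector is defined by
$\sum_i h_i(\Delta)\,t^{\ell-i}=\sum_{C\in\Delta}(t-1)^{\ell-|C|}$. We
quote three results of Fomin and Reading \cite[Theorems 3.4, 3.7 and
10.2]{FR}:
\begin{enumerate}
\itemsep=0pt
\item[(F1)] for $\sigma\in\Pi$, the vertex $-\sigma$ is compatible with
exactly those vertices whose expansion in simple roots does not involve
$\sigma$;
\item[(F2)] two vertices of $\Delta^m(\Phi_K)$ are compatible there if
and only if they are compatible in $\Delta^m(\Phi)$;
\item[(F3)] $h_i(\Delta^m(\Phi))=h_i(\Phi,m)$ for all crystallographic
$\Phi$ and all $i$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{cluster}]
Consider the faces of $\Delta^m(\Phi)$ whose set of negative simple roots
is $-(\Pi\sm K)$. By (F1) and (F2), deleting these roots maps them
bijectively to the faces of $\Delta^m_+(\Phi_K)$. Therefore
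(\ref{support}) also holds with $h_i(\Delta^m(\Phi))$ on the left and
$h_i(\Delta^m_+(\Phi_K))$ on the right. The left sides of the two
identities agree by (F3), and the terms with $K\ne\Pi$ agree by induction
on the rank. Hence the terms with $K=\Pi$ agree.
\end{proof}

\section{Remarks}
\label{remarks}

\noindent
1. Suppose that $A\subseteq R$ and $b\in L(A)$. Crossing the wall $b=0$
leads to an alcove of $R$ which is separated from $A_\circ$ by one more
hyperplane. Hence $A_R$ is the unique alcove of the bounded region $R$
farthest from $A_\circ$. It is thus the maximal alcove of \cite{So,AT},
and $R\mapsto\rho(A_R)$ is the bijection of \cite[Theorem 4.2]{AT}.

\medskip
\noindent
2. Propositions \ref{euler} and \ref{lattice} treat all levels together.
For $1\le r\le m$, the number of ceilings of $R$ of level $r$ is the
number of indices $j$ with $c_j(\rho(A_R))=m-r$. This recovers the
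refined correspondence between regions and lattice points in
\cite[Corollary 4.3]{AT}.

\end{document}
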